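\documentclass{amsart}
\usepackage[margin=1.5in]{geometry}
\usepackage{amssymb,enumerate}

\newcommand{\sectionbreak}{\vspace{15pt}\centerline{*\quad*\quad *}\vspace{8pt}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mn}{\medskip\noindent}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[teo]{Remark}

\title{On fields of convex bodies and the structure groups of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every $n$, all closed subgroups of $GL_n(\R)$ to which the structure group of $S^n$ can be reduced. This completes work of Leonard, of \v{C}adek and Crabb, and of Bor, Hern\'andez, Jim\'enez and Montejano. For $n\neq 6,15$, every such group contains a standard orthogonal, unitary or symplectic group which is already a structure group. The sphere $S^{15}$ has a $G_2$-structure. As a consequence we describe all convex bodies that can be placed continuously in the tangent spaces of $S^n$. They are the bodies of revolution about a subspace whose dimension is the number of independent vector fields on $S^n$, together with one further family for $n=15$.
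\end{abstract}

\maketitle

\section{Introduction}

The following question goes back to H.~Hadwiger \cite{H} and P.~Mani \cite{Ma}.

\medskip

{\em For which convex bodies $K\subset\R^n$ is there a continuous family of convex bodies $K_x\subset T_xS^n$, $x\in S^n$, each of them affinely equivalent to $K$?}

\medskip

We say that such a $K$ can be {\em carried around} $S^n$. The question is the topological part of Banach's isometric problem, in which the $K_x$ are also required to be the hyperplane sections of a single body in $\R^{n+1}$. As M.~Gromov observed \cite{G}, it amounts to asking to which groups the structure group of $S^n$ can be reduced. Partial answers gave Banach's conjecture for even $n$ \cite{G} and for $n\equiv1$ mod 4, $n\ne133$ \cite{BHJM}. The remaining cases were later settled by methods that avoid the question: $n=3$ in \cite{IMN}, and all odd $n$ by X.~Lu and K.~Yang \cite{LY}. See \cite{Mo} for a survey.

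The reduction problem has its own history. Reductions to $SO_m$ correspond to vector fields and were determined by J.~F.~Adams \cite{A}. The standard subgroups $SU_m$ and $Sp_m$ were studied by I.~Dibag \cite{D} and T.~\"Onder \cite{O}. P.~Leonard \cite{L} took up the problem for arbitrary groups and solved it for even $n$. M.~\v{C}adek and M.~Crabb \cite{CC} solved it for the homomorphic images of $SO_m$, $SU_m$ and $Sp_m$. The case $n\equiv1$ mod 4 was treated in \cite{BHJM}, which leaves open whether $S^{17}$ has a $Spin_9$-structure and whether $S^{133}$ has an $E_7$-structure. Here we give the answer for all groups and all $n$.

Three numbers enter the statement. Let $\nu$ be the 2-adic valuation.
\begin{itemize}
\item If $\nu(n+1)=4a+b$ with $0\le b\le3$, put $k(n)=n+1-8a-2^b$.
\item If $n=2N-1$, put $c(n)=N-r$, where $r$ is the least positive integer with $r+\nu(r)>\nu(N)$.
\item If $n=4N-1$, put $q(n)=N-r$, where $r$ is the least positive integer with $2r+\max(1,\nu(r))>\nu(N)$.
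\end{itemize}
A group acting on a space of dimension at most $n$ is regarded as a subgroup of $GL_n(\R)$ by adding trivial summands. We write $\Herm_m(\H)$ for the space of quaternionic hermitian $m\times m$ matrices. Note that $\dim\Herm_3(\H)=15$.

\mn{\bf Main theorem.} {\em Let $n\ge2$. The structure group of $S^n$ can be reduced to a closed subgroup $G\subset GL_n(\R)$ if and only if $G$ contains a conjugate of one of the following groups:
\begin{enumerate}[(a)]
\item $SO_{k(n)}$;
\item $SU_{c(n)}$, if $n$ is odd;
\item $Sp_{q(n)}$, if $n\equiv3$ mod $4$;
\item $SU_3$, if $n=6$;
\item $G_2$ acting on $\R^7$, $SU_4=Spin_6$ acting on $\C^4\oplus\R^6$, or $Sp_3/\{\pm1\}$ acting on $\Herm_3(\H)$, if $n=15$.
\end{enumerate}}

\medskip

For $n=3,7$ the group in (a) is trivial. The theorem answers both questions of \cite{BHJM} negatively.

\begin{rmk}
The structures in (a)--(d) are known, and the last two in (e) are due to \cite{CC}. We have not found the $G_2$-structure on $S^{15}$ in the literature. The other new ingredients are the passage from arbitrary groups to simple ones and the treatment of the spin and exceptional groups.
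\end{rmk}

Call a convex body in $\R^n$ an {\em affine body of $k$-revolution} if it is affinely equivalent to a body invariant under $O_k\subset O_n$. The opening question then has the following answer.

\mn{\bf Main convex geometry theorem.} {\em Let $n\ge2$. A convex body $K\subset\R^n$ can be carried around $S^n$ if and only if it is an affine body of $k(n)$-revolution, or $n=15$ and $K$ is affinely equivalent to an $Sp_3$-invariant body in $\Herm_3(\H)$.}

\medskip

This gives no new case of Banach's conjecture, since after \cite{LY} there are none left. It determines exactly what Gromov's reduction says about a section.

\subsection{Sketch of the proof of the main theorem}

We use the following known results.

\begin{teo}\label{thm:known}
Let $n\ge2$.
\begin{enumerate}[(a)]
\item {\rm(\cite{A}; \cite{D}, \cite{O}, \cite[Theorem 2.1]{CC})} The structure group of $S^n$ reduces to $SO_m\subset SO_n$ if and only if $m\ge k(n)$. For odd $n\ge9$, it reduces to $SU_m\subset SO_n$ if and only if $m\ge c(n)$. For $n\equiv3$ mod $4$, $n\ge11$, it reduces to $Sp_m\subset SO_n$ if and only if $m\ge q(n)$.
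\item {\rm(\cite{L})} For even $n$, the only reductions to proper closed connected subgroups of $SO_n$ are those of $S^6$ to $SU_3$ and $U_3$.
\item {\rm(\cite[Theorem 1.6]{BHJM})} Let $n\equiv1$ mod $4$, and suppose that the structure group of $S^n$ reduces to a proper closed connected subgroup $G\subset SO_n$. Then, up to conjugation, either $G\subset SO_{n-1}$ and $G$ is transitive on $S^{n-2}$, or $n=133$ and $G$ lies in the adjoint group of $E_7$.
\end{enumerate}
\end{teo}

The main case is $n\equiv3$ mod 4, $n\ge11$. Here $\pi_{n-1}(SO_n)$ has order two and is generated by the class of $TS^n$. A reduction to $G$ writes this class as a sum, with one term for each irreducible summand of each simple factor of $G$. One of the terms must be the class itself. So we are led to prove the following.

\begin{teo}\label{thm:irr}
Let $n\equiv3$ mod $4$, $n\ge11$. Let $V$ be an irreducible real representation of a simply connected compact simple group $H$, with $\dim V\le n$. Suppose that the structure group of $S^n$ reduces to the image of $H$. Then this image is a standard $SO_m$, $SU_m$ or $Sp_m$, or it is $Spin_7\subset SO_8$, or else $n=15$ and it is $G_2\subset SO_7$ or $Sp_3/\{\pm1\}\subset SO_{14}$.
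\end{teo}

Most representations are ruled out by deforming them into a smaller orthogonal group, or by a Stiefel--Whitney class. Two need more work. For $Spin_9\subset SO_{16}$ we use compositions in the homotopy groups of $S^7$. For $F_4\subset SO_{26}$ we use the square root of the Adams operation $\psi^2$ that exchanges long and short roots. The study of $Spin_9$ also yields the next result.

\begin{teo}\label{thm:g2}
The structure group of $S^{15}$ reduces to $G_2\subset SO_7\subset SO_{15}$.
\end{teo}

\sectionbreak

Section \ref{sec:fields} derives the convex geometry theorem from the main theorem. Section \ref{sec:top} contains the topology. Theorem \ref{thm:g2} is proved in \S\ref{sec:15} and Theorem \ref{thm:irr} in \S\ref{sec:irr}. The main theorem is assembled in \S\ref{sec:main}. The computation for $F_4$ is left to \S\ref{sec:f4}.

\section{Fields of convex bodies}\label{sec:fields}

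\subsection{A preliminary lemma}
Continuity of families refers to the Hausdorff metric, with $T_xS^n=x^\perp\subset\R^{n+1}$. The centroid of a convex body is continuous and affinely equivariant. We may therefore put the centroids of $K$ and of all the $K_x$ at the origin, so that all equivalences are linear. Let $G_K$ be the compact group of linear maps preserving $K$. The next lemma is essentially Gromov's; compare \cite[Lemma 1.5]{BHJM}.

\begin{lema}\label{lema:field}
$K$ can be carried around $S^n$ if and only if the structure group of $S^n$ reduces to $G_K$.
\end{lema}

\begin{proof}
Given a family $K_x$, let $P$ be the set of pairs $(x,\phi)$, where $\phi:\R^n\to x^\perp$ is linear and $\phi(K)=K_x$. This set is closed and bounded, so it is a compact subset of the frame bundle $F$. The continuous bijection $P/G_K\to S^n$ is thus a homeomorphism. Its inverse is a section of $F/G_K$, that is, a reduction. Conversely, given a reduction $P$, put $K_x=\phi(K)$ for any $\phi\in P_x$.
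\end{proof}

\subsection{The proof of the main convex geometry theorem}
The bodies in the statement can be carried around $S^n$, by Lemma \ref{lema:field} and items (a) and (e) of the main theorem.

For the converse we may assume that $n\ne3,7$, since $k(3)=k(7)=0$. After a linear change of coordinates, $K$ is invariant under one of the listed groups. The groups in (a)--(d), and $G_2$, are transitive on the unit sphere of a subspace $\R^m$ and fix its orthogonal complement. So $K$ is $O_m$-invariant, and $m\ge k(n)$ by Theorem \ref{thm:known}(a). For $SU_4$ acting on $\C^4\oplus\R^6$, the stabilizer of a unit vector of $\C^4$ is $SU_3$, which is transitive on $S^5\subset\R^6$. So $K$ is invariant under $O_8\times O_6$, which contains $O_7=O_{k(15)}$. The only group left is $Sp_3/\{\pm1\}$. \qed

\begin{rmk}
The exception in dimension 15 does occur. Let $K\subset\Herm_3(\H)$ be the unit ball of the operator norm. Its extreme points are $\pm I$ and two copies of $\H P^2$. The identity component of $G_K$ fixes $I$ and acts effectively by isometries on $\H P^2$, so it equals $Sp_3/\{\pm1\}$. This group does not contain $SO_7$, so $K$ is not an affine body of 7-revolution.
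\end{rmk}

\section{Reductions of the structure group}\label{sec:top}

\subsection{Characteristic maps and representations}
A reduction of the structure group of $S^n$ to a closed subgroup $G$ gives a reduction to its identity component, and then to a maximal compact subgroup of that component. So it suffices to consider closed connected subgroups $G\subset SO_n$. Even $n$ is covered by Theorem \ref{thm:known}(b), and $S^3$ and $S^7$ are parallelizable. {\em From now on $n\ge5$ is odd and $n\ne7$.}

Let $\chi_n\in\pi_{n-1}(SO_n)$ be the class of the clutching function of $TS^n$. It has order two and generates the kernel of $\pi_{n-1}(SO_n)\to\pi_{n-1}(SO_{n+1})$. The structure group reduces to $G$ if and only if $\chi_n$ comes from $\pi_{n-1}(G)$. See \cite[\S\S18, 23]{St}; that $\chi_n\ne0$ is part of Theorem \ref{thm:known}(a).

A real representation $V$ of a compact connected group $H$, with $\dim V\le n$, induces a homomorphism
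\[
V_*:\pi_{n-1}(H)\to\pi_{n-1}(SO_n).
\]
It depends only on the isomorphism class of $V$, because $O_n=SO_n\times\{\pm1\}$. Addition in $\pi_{n-1}(SO_n)$ is induced by the group law, so $(V\oplus V')_*=V_*+V'_*$ whenever both sides are defined.

The next lemma combines the arguments of \cite[Corollary 3.2]{L} and \cite[Proposition 3.1]{CC}.

\begin{lema}\label{lema:compress}
Let $d=\dim V\le n$. Suppose that a closed subgroup $L\subset H$ fixes $r\ge1$ orthonormal vectors of $V$, and that
\[
\dim H/L<d-r<k(n).
\]
Then $\chi_n$ is not in the image of $V_*$.
\end{lema}

\begin{proof}
The map $H\to SO_d\to SO_d/SO_{d-r}$ factors through $H/L$. Its target is $(d-r-1)$-connected, so the map is null homotopic. Lifting the homotopy deforms $H\to SO_d$ into $SO_{d-r}$. By Theorem \ref{thm:known}(a), $\chi_n$ does not come from $SO_{d-r}$.
\end{proof}

We record three consequences. Suppose that $\chi_n$ is in the image of $V_*$.
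\begin{enumerate}[(i)]
\item $\dim V\ge k(n)$. If equality holds, $H$ is transitive on the unit sphere of $V$ (take $r=1$).
\item $\dim H\ge k(n)-1$ (take $L$ trivial and $d-r=k(n)-1$).
\item $(H,V)$ is not in the following table. The last column is a lower bound for $k(n)$, valid for all $n\ge d$.
\end{enumerate}

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$H$&$V$&$d$&$L$ (locally)&$r$&$\dim H/L$&$k(n)\ge$\\\hline
$SU_8$&real form of $\Lambda^4\C^8$&70&$SU_3$&10&55&64\\
$F_4$&adjoint&52&$SU_3$&7&44&48\\
$E_6$&adjoint&78&$SU_3\times SU_3$&8&62&71\\
$E_7$&adjoint&133&$SU_6$&8&98&128\\
$E_8$&adjoint&248&$F_4$&14&196&239\\\hline
\end{tabular}
\end{center}

\mn In the first row the complexified fixed space is $\Lambda^4\C^5\oplus\C^5$. In the other rows the fixed space is the Lie algebra of the centralizer of $L$. This is $\mathfrak{su}_3$ for $F_4$, $E_6$ and $E_7$, and $\mathfrak g_2$ for $E_8$.

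\subsection{The sphere $S^{15}$ and the proof of Theorem \ref{thm:g2}}\label{sec:15}
Consider the fibrations
\[
Spin_7\to Spin_9\stackrel{p}{\to}S^{15},\qquad G_2\to Spin_7\stackrel{s}{\to}S^7.
\]
Let $\delta\in\pi_{14}(Spin_7)$ be the characteristic map of the first one. Let
\[
a,b:\pi_{14}(Spin_7)\to\pi_{14}(SO_{15})=\Z_2
\]
be induced by the vector representation $\R^7$ and the spin representation $\R^8$.

The three homomorphisms $a$, $b$ and $a+b$ are all nonzero. Indeed, $a\ne0$ because $k(15)=7$. Next, $b\ne0$ because $Spin_7\subset SO_8$ contains the standard $SU_4$ and $c(15)=4$. Finally, $(a+b)(\delta)=\chi_{15}$, because the isotropy representation of $S^{15}=Spin_9/Spin_7$ is $\R^7\oplus\R^8$.

As a representation of $G_2$, $\R^8=\R^7\oplus\R$. So $a=b$ on the image of $\pi_{14}(G_2)$, which is the kernel of $s_*$. If $a$ vanished on this kernel, both $a$ and $b$ would factor through the image of $s_*$, a subgroup of $\pi_{14}(S^7)=\Z_{120}$. But a cyclic group has at most one nonzero homomorphism to $\Z_2$, and $a\ne b$. Hence $a$ is nonzero on $\pi_{14}(G_2)$, which proves Theorem \ref{thm:g2}. \qed

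\medskip

The same considerations give the fact we need about $Spin_9$.

\begin{lema}\label{lema:spin9}
Let $n=17$, $19$ or $23$. For every $\alpha\in\pi_{n-1}(Spin_9)$, the element $p_*\alpha\in\pi_{n-1}(S^{15})$ is divisible by $2$.
\end{lema}

\begin{proof}
Since $\pi_6(G_2)=\Z_3$, some map $S^7\to Spin_7$ projects to $S^7$ with degree 3. As $S^7$ is an H-space, the image of $s_*$ contains $3\pi_{14}(S^7)$, and so has odd index. The homomorphism $a+b$ factors through this image and is nonzero on $\delta$. Hence the 2-primary part of $s_*\delta$ is an odd multiple of Toda's generator $\sigma'$.

The group $\pi_{n-1}(S^{15})$ is stable and cyclic, with 2-primary generator $\eta$, $\nu$ or $\sigma$. Write $p_*\alpha=\Sigma\gamma$, with $\gamma\in\pi_{n-2}(S^{14})$. By exactness $\delta\circ\gamma=0$, so $s_*\delta\circ\gamma=0$. If $\gamma$ were not divisible by 2, the 2-primary part of this composition would be an odd multiple of $\sigma'\circ\eta_{14}$, $\sigma'\circ\nu_{14}$ or $\sigma'\circ\sigma_{14}$. All three are nonzero \cite[Theorems 7.1, 7.3, 10.3 and (7.19)]{To}.
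\end{proof}

\subsection{A Stiefel--Whitney number}\label{sec:kappa}
In this subsection and the next, $n\equiv3$ mod 4 and $n\ge11$. Then $\pi_{n-1}(SO)=0$, so $\pi_{n-1}(SO_n)=\{0,\chi_n\}$. We detect $\chi_n$ by a characteristic class on a mapping cone. This device, like the use of Adams operations in \S\ref{sec:f4}, is in the spirit of \cite{CC}.

Fix a simply connected compact simple group $H$ and $\alpha\in\pi_{n-1}(H)$. Put
\[
C=H\cup_\alpha e^n,\qquad Y=\Sigma C.
\]
The algebra $H^*(H;\Z_2)$ is generated by classes of odd degree (see \cite{MT} for the cohomology of Lie groups). Since $n-1$ is even, $\alpha$ is zero in reduced mod 2 homology. So we can choose $\zeta\in H_{n+1}(Y;\Z_2)$ mapping to the fundamental class of $Y/\Sigma H=S^{n+1}$.

A virtual real representation $V$ of $H$, of any dimension, defines by clutching a virtual bundle over $\Sigma H$. It extends to a virtual bundle $\tilde V$ over $Y$, because $\pi_{n-1}(SO)=0$. Define
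\[
\kappa(V)=\la w_{n+1}(\tilde V),\zeta\ra\in\Z_2.
\]
Cup products vanish on $Y$, so $w_{n+1}$ is additive. Two extensions differ by a bundle coming from $S^{n+1}$, and such a bundle has $w_{n+1}=0$ since $n+1>8$ \cite{Mi}. Thus $\kappa$ is well defined and additive. On $Y$, Wu's formula reads
\begin{equation}\label{eq:wu}
Sq^iw_j=\tbinom{j-1}{i}w_{i+j}.
\end{equation}
Note also that $H^j(Y;\Z_2)\to H^j(\Sigma H;\Z_2)$ is injective for $j\le n$.

\begin{lema}\label{lema:kappa}
If $V$ is a representation with $\dim V\le n$, then $V_*\alpha=\kappa(V)\chi_n$.
\end{lema}

\begin{proof}
Extend $H\to SO_n$ to a map $f:C\to SO_{n+1}$. It induces a map $C/H\to SO_{n+1}/SO_n$ between $n$-spheres, of some degree $d$, and $V_*\alpha=d\chi_n$. The bundle over $Y$ clutched by $f$ has Euler class $\pm d$ times the class of the top cell. So $\kappa(V)=d$ mod 2.
\end{proof}

Let $H$ be $Spin_m$, $SU_m$ or $Sp_m$, and let $W$ be the real representation $\R^m$, $\C^m$ or $\H^m$. Let $\Gamma_M$ be $SO_M$, $SU_M$ or $Sp_M$, respectively. Call $V$ {\em stable} if, for all large $M$, it is the pullback of a virtual real representation of $\Gamma_M$.

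\begin{lema}\label{lema:stable}
\begin{enumerate}[(a)]
\item If $V$ is stable and $\kappa(W)=0$, then $\kappa(V)=0$.
\item For $H=Sp_3$, we have $\kappa(\Herm_3(\H))=\kappa(\H^3)$.
\item For $H=G_2$, we have $\kappa(\mathfrak g_2)=0$.
\end{enumerate}
\end{lema}

\begin{proof}
(a) For large $M$, $\pi_{n-1}(\Gamma_M)=0$ by Bott periodicity. So $H\to\Gamma_M$ extends over $C$ and defines a $\Gamma_M$-bundle over $Y$. We may take $\tilde V$ and $\tilde W$ to be associated with this bundle. The algebra $H^*(B\Gamma_M;\Z_2)$ is generated by the Stiefel--Whitney classes of the standard representation. As products vanish on $Y$, $w_{n+1}(\tilde V)$ is a multiple of $w_{n+1}(\tilde W)$.

(b) Let $e_j$ be the $j$-th elementary symmetric function of $y_1,\dots,y_M$. By Newton's identities, the $j$-th elementary symmetric function of the sums $y_u+y_v$, $u<v$, equals $(M-2^{j-1})e_j$ modulo products. For $M$ even and $j\ge2$, this coefficient is even.

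The mod 2 cohomology of $BSp_M$ is detected on the diagonal matrices with entries $\pm1$. There $w(\H^M)=\prod(1+y_u)$ and $w(\Herm_M(\H))=\prod_{u<v}(1+y_u+y_v)$, with $y_u$ of degree 4. So for $M$ large and even, $w_{n+1}(\Herm_M(\H))$ is decomposable, and $\kappa(\Herm_M(\H))=0$ as in (a). Under $Sp_3$, the space $\Herm_M(\H)$ is the sum of $\Herm_3(\H)$, $M-3$ copies of $\H^3$, and trivial summands. The claim follows.

(c) The same argument, applied to $G_2\subset SO_M$, gives $\kappa(\Lambda^2\R^M)=0$ for $M$ large and even. Hence $\kappa(\Lambda^2\R^7)=\kappa(\R^7)$. Now use $\Lambda^2\R^7=\R^7\oplus\mathfrak g_2$.
\end{proof}

The following representations are stable.
\begin{itemize}
\item For $Spin_m$, every integer polynomial in the exterior powers of $W$. This includes all irreducible representations of real type of $Spin_5=Sp_2$ and $Spin_6=SU_4$.
\item For $SU_m$, the adjoint representation and the real representation underlying any complex one.
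\item For $Sp_m$, every real representation. To see this, let $\lambda_i=\Lambda^i\C^{2m}$. The real representation ring is spanned by the monomials in the $\lambda_i$ of even total index, together with twice those of odd total index. Moreover $\lambda_i=\sum_jc_j\Lambda^{i-j}\C^{2M}$, where $\sum c_jt^j=(1+t)^{2(m-M)}$, and $c_j$ is even for odd $j$. So $\lambda_i$ extends to a virtual representation of $Sp_M$ which is real for even $i$ and quaternionic for odd $i$.
\end{itemize}

\subsection{Proof of Theorem \ref{thm:irr}}\label{sec:irr}
Choose $\alpha$ with $V_*\alpha=\chi_n$, so that $\kappa(V)=1$. We have $k(n)\ge7$, and
\begin{equation}\label{eq:k}
n<\tfrac32k(n),\qquad n<\tfrac85\big(k(n)-1\big)\qquad\text{if }n\ne15.
\end{equation}
The closest cases are $k(11)=8$, $k(23)=16$ and $k(31)=22$. By (ii) above, either $\dim V\le15$ or $\dim V<\frac85\dim H$.

If $H$ is $Spin_5$ or $Spin_6$, then $V$ is not of real type. This follows from Lemma \ref{lema:stable}(a), since $\kappa(\R^5)=\kappa(\R^6)=0$ by (i). Weyl's dimension formula now shows that, up to an automorphism of $H$, either $V$ is a stable representation of $Spin_m$ ($m\ge7$), $SU_m$ or $Sp_m$, or it is one of the following:
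\begin{itemize}
\item the real form of $\Lambda^4\C^8$;
\item a spin representation of $Spin_m$, $m\ge7$;
\item a representation of an exceptional group, of real dimension $7$ or $14$ ($G_2$), $26$ or $52$ ($F_4$), $54$ or $78$ ($E_6$), $112$ or $133$ ($E_7$), or $248$ ($E_8$).
\end{itemize}

\mn{\bf Stable representations.} By Lemma \ref{lema:stable}(a), $\kappa(W)=1$. Hence $\dim W\ge k(n)$; this is (i) if $\dim W\le n$, and is obvious otherwise. In particular $H$ is not $Sp_1$ or $SU_3$. Suppose that $V\ne W$, and that $V$ is not the 14-dimensional representation of $Sp_3$. Then $\dim V$ is at least as large as the entry below.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$Spin_m$, $m\ge7$&$SU_4$&$SU_m$, $m\ge5$&$Sp_2$&$Sp_3$&$Sp_m$, $m\ge4$\\\hline
$m(m-1)/2$&20&$m(m-1)$&32&21&$2m^2-m-1$\\\hline
\end{tabular}
\end{center}

\mn Each entry exceeds both $15$ and $\frac32\dim W$. By \eqref{eq:k} it exceeds $n$, a contradiction. For the 14-dimensional representation of $Sp_3$ we get $k(n)\le12$ and $n\ge14$, so $n=15$.

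\mn{\bf Spin representations.} For $m=7,8$ the images are $Spin_7\subset SO_8$ and $SO_8$, which the theorem allows. For $m\ge10$, the dimension $d$ of $V$ is a power of 2, $d\ge32$, and the action on $S^{d-1}$ is not transitive. Since $k(n)\ge d$ for all $n\ge d$, this contradicts (i).

Let $m=9$. Then $k(n)\le16\le n$, so $n=19$ or $23$. Over $\Sigma H$, the class $w_{16}(\tilde V)$ is the pullback under $\Sigma p$ of the generator of $H^{16}(S^{16};\Z_2)$. So over $Y$ it is pulled back from the mapping cone of $\Sigma(p_*\alpha)$. By \eqref{eq:wu}, $Sq^{n-15}w_{16}=w_{n+1}\ne0$. Thus $Sq^{n-15}$ acts nontrivially in that mapping cone, and $p_*\alpha$ is not divisible by 2. This contradicts Lemma \ref{lema:spin9}.

\mn{\bf The remaining representations.} Those of dimension $70$, $52$, $78$, $133$ and $248$ are excluded by (iii), and $\mathfrak g_2$ by Lemma \ref{lema:stable}(c). The 7-dimensional representation of $G_2$ requires $k(n)\le7$, that is, $n=15$. The 112-dimensional representation of $E_7$ is excluded by (i), as $k(n)\ge112$ for $n\ge112$.

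Let $H=E_6$ and $V=\C^{27}$. The subgroup $Spin_9$ fixes a complex plane in $V$, and $\dim E_6/Spin_9=42$. Lemma \ref{lema:compress} with $r=4$ gives $k(n)\le50$, so $n=55$. By \eqref{eq:wu}, $w_{56}=Sq^8w_{48}$. Over $\Sigma E_6$, the class $w_{48}$ is the suspension of a primitive element of $H^{47}(E_6;\Z_2)$. A nonzero primitive element of odd degree is indecomposable, while the generators of this algebra have degree at most 23. So $w_{48}=0$, and $\kappa(V)=0$, a contradiction.

Finally, let $H=F_4$ and $V=\R^{26}$. Then $k(n)\le26\le n$, so $n=27$ or $31$. These two cases are excluded by Lemma \ref{lema:f4} below. \qed

\subsection{Proof of the main theorem}\label{sec:main}
Each of the listed groups is a structure group. For (a)--(d) this is Theorem \ref{thm:known}, together with $S^5=SU_3/SU_2$. For $G_2$ it is Theorem \ref{thm:g2}. For $SU_4$ acting on $\C^4\oplus\R^6$, use $c(15)=4$ and $(\R^6)_*=0$. For $Sp_3$ acting on $\Herm_3(\H)$, use $S^{15}=Sp_4/Sp_3$ and Lemmas \ref{lema:kappa} and \ref{lema:stable}(b).

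Conversely, suppose that the structure group reduces to a proper closed connected subgroup $G\subset SO_n$.

\mn{\bf The case $n=4m+1$.} Here $k(n)=4m$ and $c(n)=2m$. The adjoint group of $E_7$ is excluded by (iii). So, by Theorem \ref{thm:known}(c), $G\subset SO_{4m}$ is transitive on $S^{4m-1}$. By the classification of such groups \cite[7.13]{Be}, up to conjugation, $G$ contains $SU_{2m}$, or $G\subset Sp_mSp_1$ with $m\ge2$, or $G=Spin_9$ with $m=4$. We rule out the last two.

Suppose that $G\subset Sp_mSp_1$. Then $\chi_n=\beta_1+\beta_2$, with $\beta_1$ coming from $Sp_m$ and $\beta_2$ from $Sp_1$. The group $\pi_{4m}(Sp_m)$ has order at most 2, and $\pi_{4m}(SU_{2m})$ is cyclic of order $(2m)!$, a multiple of 4. So the first group maps to even multiples of the generator of the second. That generator is the characteristic map of $S^n=SU_{2m+1}/SU_{2m}$, and it maps to $\chi_n$. Hence $\beta_1=0$. As $Sp_1$ acts by a sum of 4-dimensional representations, $\chi_n=\beta_2$ comes from $SO_4$. This contradicts $k(n)>4$.

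Suppose that $G=Spin_9$ and that $\alpha\in\pi_{16}(Spin_9)$ maps to $\chi_{17}$. By Lemma \ref{lema:spin9}, $p_*\alpha=0$ in $\pi_{16}(S^{15})=\Z_2$. So $\alpha$ comes from $Spin_7\subset SO_{15}$, which contradicts $k(17)=16$.

\mn{\bf The case $n\equiv3$ mod $4$, $n\ge11$.} The group $G$ is finitely covered by a product of a torus and simply connected simple groups. So $\chi_n$ is a sum of classes, each coming from one simple factor. Since $\pi_{n-1}(SO_n)=\{0,\chi_n\}$, there are a factor $H$ and an $\alpha\in\pi_{n-1}(H)$ mapping to $\chi_n$. For the same reason, some $H$-irreducible summand $V\subset\R^n$ has $V_*\alpha=\chi_n$. Theorem \ref{thm:irr} applies to $V$.

Let $n\ne15$. Then $H$ acts trivially on $V^\perp$. Indeed, for $n=11$ we have $\dim V^\perp\le3$ and $H\ne Sp_1$. For $n\ge19$, $V$ is a standard representation of dimension at least 16, hence the smallest nontrivial one, and $\dim V^\perp<\dim V$. So $G$ contains the image of $H$ in $SO(V)$. If this is a standard group, it contains one of the groups (a)--(c), by Theorem \ref{thm:known}(a). Otherwise it is $Spin_7\subset SO_8$, $n=11$, and it contains $SU_4=SU_{c(11)}$.

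Let $n=15$. The standard $Sp_2$ is excluded because $q(15)=3$. The representation $\R^7\oplus\R^7$ of $G_2$ or $Spin_7$ induces zero on $\pi_{14}$. By dimension, if $H$ acts nontrivially on $V^\perp$, the only remaining possibilities are $SU_4$ on $\C^4\oplus\R^6$ and $Spin_7$ on $\R^8\oplus\R^7$. The second group contains the first. If $H$ acts trivially on $V^\perp$, its image contains $G_2\subset SO_7$, the standard $SU_4$, the standard $Sp_3$, or $Sp_3/\{\pm1\}\subset SO_{14}$. All of these are on the list. \qed

\subsection{The group $F_4$}\label{sec:f4}
It remains to treat the 26-dimensional representation of $F_4$. Let $R$ be the complex representation ring of $F_4$ and $I$ its augmentation ideal. The group $I/I^2$ is free abelian of rank 4. The Chern character identifies $I/I^2\otimes\Q$ with the space of indecomposable invariants of the Weyl group, which lie in degrees $d=2,6,8,12$. In degree $d$, the Adams operation $\psi^j$ acts as $j^d$.

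Let $T$ be $\sqrt2$ times the isometry that reverses the Coxeter diagram. It sends short roots to long roots, and long roots to twice short roots. It maps the weight lattice into itself and normalizes the Weyl group. So it induces a ring endomorphism of $R$, with $T^2=\psi^2$. The isometry acts on the four basic invariants with signs $+,-,+,-$; these are the signs in the order formula for the Ree groups ${}^2F_4$ \cite[\S14.3]{Ca}. The eigenvalues on $I/I^2$ are therefore as follows.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$d$&2&6&8&12\\\hline
$T$&$2$&$-8$&$16$&$-64$\\
$\psi^3$&9&729&6561&531441\\\hline
\end{tabular}
\end{center}

\mn Checking the four columns, we obtain the identity
\begin{equation}\label{eq:T}
2\psi^3+1182=462\,T+75\,T^2-3\,T^3\qquad\text{on }I/I^2.
\end{equation}

\begin{lema}\label{lema:f4}
Let $H=F_4$, $V=\R^{26}$ and $n=27$ or $31$. Then $V_*\alpha=0$ for every $\alpha\in\pi_{n-1}(H)$.
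\end{lema}

\begin{proof}
Write $n+1=2N$, so that $N=14$ or $16$, and keep the notation of \S\ref{sec:kappa}. Recall that
\[
H^*(F_4;\Z_2)=\Z_2[x_3]/(x_3^4)\otimes\Lambda(x_5,x_{15},x_{23}),
\]
and that the 2-primary torsion of $H_*(F_4;\Z)$ is killed by 2. The Hurewicz image of $\alpha$ is torsion and vanishes mod 2, so it has odd order. We may therefore take $\zeta$ to be the reduction of an integral class of odd degree on the top cell. We denote this class by $\zeta$ as well.

For $x\in I$, extend the associated class in $\tilde K(\Sigma H)$ to $\tilde x\in\tilde K(Y)$. The extension is unique up to $\tilde K(S^{2N})$, so
\[
e(x)=\la ch_N(\tilde x),\zeta\ra\in\Q/\Z_{(2)}
\]
is well defined and additive. Products vanish on a suspension, so $e(I^2)=0$ and $ch_N=\pm c_N/(N-1)!$. We also have $e(\psi^jx)=j^Ne(x)$. Since $\nu((N-1)!)<N$, it follows that $e(T^2x)=2^Ne(x)=0$ for all $x$.

Put $u=2\cdot3^N+1182$. Applying \eqref{eq:T} to $x$ and to $Tx$ gives
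\[
u\,e(x)=462\,e(Tx),\qquad u\,e(Tx)=0.
\]
Hence $(u^2/2)\,e(x)=0$. For $N=14$, $u=2^4\cdot597945$, and for $N=16$, $u=2^5\cdot2690457$. Thus
\begin{equation}\label{eq:order}
2^7e=0\quad\text{if }N=14,\qquad 2^9e=0\quad\text{if }N=16.
\end{equation}

Now suppose that $\kappa(V)=1$. Wu's formula for the Pontryagin square \cite{Th} says that
\[
\mathfrak P(w_N)\equiv p_{N/2}+2w_{2N}\pmod 4,
\]
up to twice a sum of products of Stiefel--Whitney classes. These products vanish on $Y$. We claim that $\mathfrak P(w_N(\tilde V))=0$ too. For $N=14$ we have $w_{14}=0$, because $H^*(F_4;\Z_2)$ has no nonzero primitive element of degree 13. For $N=16$, formula \eqref{eq:wu} gives
\[
Sq^1w_{16}=w_{17}=Sq^8Sq^4Sq^2Sq^1w_2=0.
\]
So $w_{16}$ lifts to a class mod 4. Its Pontryagin square is the cup square of this lift, which is zero on $Y$. This proves the claim.

It follows that $\la c_N(\tilde V\otimes\C),\zeta\ra\equiv2$ mod 4. Therefore $e(V\otimes\C-26)$ has order $2^{\nu((N-1)!)-1}$. This is $2^9$ for $N=14$ and $2^{10}$ for $N=16$, contradicting \eqref{eq:order}. So $\kappa(V)=0$, and $V_*\alpha=0$ by Lemma \ref{lema:kappa}.
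\end{proof}

\end{document}
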